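\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathbf d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}

\begin{document}
\title[Large time behavior with common noise]{Large time behavior of Hamilton-Jacobi equations on the Wasserstein space with common noise}
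\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamilton-Jacobi equations on the space of probability measures describe the optimal control of a large population. We study their large time behavior on the torus when the population is exposed to a common noise, made of a Brownian motion and of aggregate shocks. For costs which are not convex in the measure, Cardaliaguet and Masoero (2020) proved convergence with a constant nondegenerate individual noise and no common noise. We prove that the value function, corrected by a linear function of time, converges uniformly in the presence of common noise. The individual and common volatilities may be degenerate, controlled, and dependent on the state and on the measure. No monotonicity, dissipativity or smallness is required. The proof combines the contact point argument introduced by V.~D.~Nguyen for weakly coupled systems with a change of speed for controlled diffusions. We deduce the convergence of optimal flows in the convex case, and we show by an example that nondegenerate noises alone do not force convergence.
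\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and known results}

Let $\cP$ be the set of probability measures on $\T^N=\R^N/\Z^N$ and let $\cE=\cP\times\{1,\dots,n\}$. This paper concerns the limit as $t\to+\infty$ of the solution $U=U(m,i,t)$ of
\begin{equation}\label{HJ}
\left\{
\begin{array}{ll}
\displaystyle\frac{\partial U}{\partial t}+\int_{\T^N}H_i(x,D_mU(x),m)\,m(dx)-\cA_iU+\l(U-PU)=0 & \text{in }\cE\times(0,+\infty),\\[3mm]
U(\cdot,0)=U_0&\text{in }\cE.
\end{array}
\right.
\end{equation}
Here $H_i(x,\mathbf p,m)=\sup_{a\in\R^N}\{-a\cdot\mathbf p-L_i(x,a,m)\}$, $\l\ge0$, $P$ is a Markov kernel on $\cE$, and
\begin{align*}
\cA_i\phi(m)={}&\frac12\int\tr\big[(\sigma_i\sigma_i^T+\sigma^0_i\sigma_i^{0T})(x,m)\,D_xD_m\phi(m,x)\big]\,m(dx)\\
&+\frac12\iint\tr\big[\sigma_i^0(x,m)^TD^2_{mm}\phi(m,x,y)\,\sigma_i^0(y,m)\big]\,m(dx)\,m(dy).
\end{align*}

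This is the Bellman equation of mean field control. In the regime $i$, a typical agent moves according to
\begin{equation}\label{SDE}
dX_r=\alpha_r\,dr+\sigma_i(X_r,m_r,\beta_r)\,dB_r+\sigma_i^0(X_r,m_r,\beta_r)\,dB^0_r,\qquad m_r={\rm Law}(X_r\,|\,B^0),
\end{equation}
and pays $L_i(X_r,\alpha_r,m_r,\beta_r)$ per unit of time. The Brownian motion $B$ is the individual noise, while $B^0$ is shared by all agents. We allow a second control $\beta$, with values in a compact metric space $\cB$; equation \eqref{HJ} is written for the case where $\cB$ is a point. The last term of \eqref{HJ} is a common noise of the kind considered in \cite{bll19}: at the rings of a Poisson clock with rate $\l$, the pair $(m,i)$ jumps according to $P$. It covers random changes of regime, and shocks which displace the whole population. We understand \eqref{HJ} in the sense of dynamic programming (Definition~\ref{defsol}). In particular, if $\l=0$ and $n=1$, then $U$ is the value function
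\begin{equation}\label{value}
U(m,t)=\inf\E\Big[\int_0^tL(X_r,\alpha_r,m_r,\beta_r)\,dr+U_0(m_t)\Big],\qquad m_0=m.
\end{equation}

We say that $(c,\chi)\in\R\times C(\cE)$ solves the \emph{ergodic problem} if $\chi-ct$ solves the equation in \eqref{HJ}. The question is whether there is such a pair for which
\begin{equation}\label{cv}
U(\cdot,t)+ct\to\chi\quad\text{uniformly on $\cE$ as }t\to+\infty.
\end{equation}

Let us first recall the situation for equations set on $\T^N$. For first-order equations, the analogue of \eqref{cv} is due to Fathi \cite{fathi98}, Namah and Roquejoffre \cite{nr99}, Barles and Souganidis \cite{bs00}, and Davini and Siconolfi \cite{ds06}; see also \cite{bim13}. It needs strict convexity of the Hamiltonian, or a substitute for it. For uniformly parabolic equations \cite{bs01}, and for nonlocal equations whose jumps connect all points \cite{bklt15}, the strong maximum principle replaces convexity. Degenerate diffusions were treated by Cagnetti, Gomes, Mitake and Tran \cite{cgmt15} and by Ley and Nguyen \cite{ln14}. Weakly coupled first-order systems with strictly convex Hamiltonians were treated by Mitake and Tran \cite{mt14} and by Nguyen \cite{nguyen12}.

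On the space of measures, and without noise, weak KAM solutions were constructed by Gangbo and Tudorascu \cite{gt14}, and the long-time behavior of first-order equations is the subject of the recent work of Bayraktar and Zitridis \cite{bz26}. The result closest to ours is that of Cardaliaguet and Masoero \cite{cm20}, which followed \cite{masoero19}. They prove convergence for \eqref{value} when $\sigma$ is a positive multiple of the identity, $\sigma^0=0$ and $L=L^0(x,a)+F(m)$, with smooth data and a uniformly convex Hamiltonian. They do not need $F$ to be convex.

The other results that we know rest on a structure which pulls different optimal flows together. This may be the monotonicity condition of Lasry and Lions \cite{ll07}, as in \cite{cp19} and, with common noise, in \cite{cmy25}. It may also be a dissipative drift \cite{bt23} or a linear-quadratic structure (see the references in \cite{bz26}). To our knowledge, \eqref{cv} was open for general costs in the presence of common noise, even when $\sigma=\sigma^0=I$ and $L=|a|^2+F(m)$.

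The common noise obstructs both classical methods. It is a second-order term, so the first-order arguments do not apply. But it acts in only finitely many directions of $\cP$, so there is no strong maximum principle, even if $\sigma$ and $\sigma^0$ are invertible.

\subsection{Main result}

We fix exponents $q>1$ and $p\ge\max\{2,q\}$, with $p$ finite, and denote by $\dd$ the $p$-Wasserstein distance on $\cP$. For $\phi\in C(\cE)$, $\Lip\phi$ is the largest of the Lipschitz constants of the $\phi(\cdot,i)$, and $\osc\phi=\max_\cE\phi-\min_\cE\phi$. The functions $L_i$ and $\Sigma_i=(\sigma_i,\sigma_i^0)$ are continuous and $\Z^N$-periodic in $x$. Below, $K$ is a constant, and the inequalities hold for all values of the variables.

On the volatilities we assume only that
\begin{equation}\label{Hsigma}
|\Sigma_i(x,m,\beta)-\Sigma_i(x',m',\beta)|\le K\big(|x-x'|+\dd(m,m')\big).
\end{equation}
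The costs have growth of order $q$:
\begin{equation}\label{HL}
\left\{
\begin{array}{l}
K^{-1}|a|^q-K\le L_i(x,a,m,\beta)\le K(1+|a|^q),\\[1mm]
|L_i(x,a,m,\beta)-L_i(x',a,m',\beta)|\le K(1+|a|)^{q-q/p}\big(|x-x'|+\dd(m,m')\big),\\[1mm]
|L_i(x,a,m,\beta)-L_i(x,a',m,\beta)|\le K(1+|a|+|a'|)^{q-1}|a-a'|.
\end{array}
\right.
\end{equation}
The next assumption is the dual form of the strict convexity of $H_i$ in $\mathbf p$:
\begin{equation}\label{HC1}
\left\{
\begin{array}{l}
\text{$L_i$ is $C^1$ in $a$, and for every $\delta>0$ there is $C_\delta$ such that}\\[1mm]
|D_aL_i(x,a+b,m,\beta)-D_aL_i(x,a,m,\beta)|\le\delta(1+|a|)^{q-1}+C_\delta|b|^{q-1}.
\end{array}
\right.
\end{equation}
The shocks preserve Lipschitz functions:
\begin{equation}\label{HP}
\Lip(P\phi)\le K(\Lip\phi+\osc\phi).
\end{equation}
By density, $P$ then maps $C(\cE)$ into itself. Finally, the regimes communicate:
\begin{equation}\label{irr}
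\left\{
\begin{array}{l}
\text{for every nonempty $I\subsetneq\{1,\dots,n\}$ there are $i\in I$ and $j\notin I$ such that}\\[1mm]
\inf_{m\in\cP}\l P\big((m,i),\cP\times\{j\}\big)>0.
\end{array}
\right.
\end{equation}
This condition is void if $n=1$. It serves only to give all regimes the same ergodic constant. We do not ask $P$ to be irreducible on $\cE$.

\begin{thm}\label{main}{\rm (Convergence)}
Assume \eqref{Hsigma}--\eqref{irr}. There is a unique $c\in\R$ for which the ergodic problem has a solution. For every $U_0\in C(\cE)$, the solution $U$ of \eqref{HJ} satisfies \eqref{cv} for some solution $(c,\chi)$ of the ergodic problem.
\end{thm}

The theorem applies to $L_i=|a-b_i(x,m)|^q+f_i(x,m)$ with arbitrary Lipschitz $b_i$ and $f_i$. Taking $q=2$ and $p$ large, it applies to $L=L^0(x,a)+F(m)$ whenever $F$ is Lipschitz, $C^{-1}I\le D^2_{aa}L^0\le CI$, and $|D_xL^0|\le C(1+|a|)^{\theta}$ for some $\theta<2$. This is the kind of cost considered in \cite{cm20}. Either Brownian noise may vanish, on any set and in any direction. A typical kernel satisfying \eqref{HP} is
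\[
P\phi(m,i)=\sum_{j=1}^np_{ij}(m)\int\phi\big((T_y)_\#m,j\big)\,\vartheta(dy),
\]
where $(p_{ij})$ is a stochastic matrix with Lipschitz entries, $\vartheta$ is a probability measure, and the $T_y$ are equi-Lipschitz maps of $\T^N$.

The plan of the proof comes from Nguyen \cite{nguyen12}. For first-order systems on $\T^N$, he showed that the Barles-Souganidis functional, which measures the failure of monotonicity in time, reaches its maximum at one and the same point for all components. He then used the equation of the lowest component, for which the coupling term has a favorable sign. We regard the states that can be reached by a shock as the components of a system, in general an infinite and reducible one, and we select the lowest point of the contact set. This disposes of the shocks. The Brownian terms need a different argument, Lemma~\ref{speed}: a controlled diffusion can be run slightly faster and slightly slower, at an average extra cost which vanishes to first order.

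\subsection{Further results}

\subsubsection{Optimal flows in the convex case}
When $L=L^0+F(m)$, the optimal flows $(m_r)$ for \eqref{value} are the equilibria of a potential mean field game, and the convexity of $F$ is the monotonicity condition of \cite{ll07}. Convexity refers here to the linear structure of $\cP$. For monotone games without noise, long time averages were studied in \cite{card13}. Theorem~\ref{main} gives the convergence of the flows themselves, whatever the degeneracy.

\begin{thm}\label{flows}
In addition to the assumptions of Theorem~\ref{main}, suppose that $n=1$, $\l=0$, $\Sigma$ does not depend on $m$, $L=L^0(x,a,\beta)+F(m)$ with $F$ strictly convex, and $U_0$ is convex. Fix $m\in\cP$. There is a random flow $(m^\infty_r)_{r\ge0}$ with the following property. If $(m^T_r)$ is the flow of an $\e_T$-optimal control for $U(m,T)$, and $\e_T\to0$, then
\[
\lim_{T\to+\infty}\E\int_0^\tau\dd(m_r^T,m_r^\infty)\,dr=0\quad\text{for every }\tau>0.
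\]
\end{thm}

\subsubsection{The noise does not replace strict convexity}
On $\T^N$, a nondegenerate diffusion makes \eqref{HC1} unnecessary \cite{bs01}. This is no longer true on $\cP$.

\begin{thm}\label{counter}
Let $N=2$, $n=1$, $\l=0$ and $\sigma=\sigma^0=I$. There are a cost $L$ which is convex in $a$ and satisfies \eqref{HL} with $p=q=2$, a Lipschitz function $U_0$, and $\nu_0\in\cP$ such that $U(\nu_0,t)=\cos t$ for all $t\ge0$.
\end{thm}

\subsection{Organization of the paper}
Section~\ref{prelim} defines controls and solutions, and states the compactness properties and the solvability of the ergodic problem. Section~\ref{secmain} proves Theorem~\ref{main}, after a formal account of the argument. Theorems~\ref{flows} and \ref{counter} are proved in Sections~\ref{secflows} and \ref{seccounter}. The Appendix contains the proofs postponed from Section~\ref{prelim}.

\smallskip
\noindent Notations: $W=(B,B^0)$, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, and $\|\cdot\|_\infty$ is the norm of $C(\cE)$. Points of $\cE$ are written $\mu=(m,i)$. The processes $X$ take values in $\R^N$, and their laws are always projected on $\T^N$. The constant $C$ may change from line to line.

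\section{Some preliminary results}\label{prelim}

Assumption \eqref{HC1} is not used in this section.

\subsection{Preliminaries on controls}

A \emph{control} starting from $\mu=(m,i)$ is a quadruple $\g=(\zeta,\xi,\alpha,\beta)$. The private variable $\zeta$ takes values in a standard Borel space and is independent of the Brownian motion $W$. The initial position $\xi$ is a Borel function of $\zeta$ with law $m$. The pair $(\alpha,\beta)$ is a progressively measurable function of $(\zeta,W)$ with values in $\R^N\times\cB$. We require the \emph{energy} $\E\int_0^\tau|\alpha_r|^q\,dr$ to be finite on the interval $[0,\tau]$ under consideration.

If $m_r$ and $m'_r$ are the conditional laws of $X_r$ and $X'_r$ given $B^0$, then
\begin{equation}\label{basic}
\|\dd(m_r,m'_r)\|_p\le\|X_r-X'_r\|_p,\qquad\Big\|\int_0^rg_s\,dW_s\Big\|_p^2\le C\int_0^r\|g_s\|_p^2\,ds.
\end{equation}
The second estimate follows from the Burkholder-Davis-Gundy and Minkowski inequalities. Since $\Sigma_i$ is bounded and Lipschitz, \eqref{basic} and a Picard iteration on $X_r-\xi-\int_0^r\alpha_s\,ds$ show that \eqref{SDE} has a unique strong solution with $X_0=\xi$. The same iteration solves the equations with linear feedback used below. We write
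\[
\mu_r=(m_r,i),\qquad L^\g_r=L_i(X_r,\alpha_r,m_r,\beta_r).
\]
As the torus is bounded, a control with energy at most $A$ satisfies
\begin{equation}\label{short}
\E\,\dd(m_r,m_s)^p\le C\,\E|X_r-X_s|\le C\big(A^{1/q}|r-s|^{1-1/q}+|r-s|^{1/2}\big).
\end{equation}

The next lemma uses a feedback which pulls one trajectory towards another. This device is familiar from asymptotic coupling, see for instance \cite{hairer02}.

\begin{lem}\label{follow}
Let $\g$ be a control with energy at most $A$ on $[0,T]$, let $\Lambda\ge0$, and let $\xi'$ be a function of $\zeta$ with $\rho:=\|\xi'-\xi\|_p\le\sqrt N$. Let $\g'=(\zeta,\xi',\alpha',\beta)$ be the control, in the same regime, defined by the feedback $\alpha'=\alpha-\Lambda(X'-X)$, where $X'$ is its state. Then
\[
\|X'_r-X_r\|_p\le2e^{(C_1-\Lambda)r}\rho,\qquad\E\int_0^T|L^{\g'}_r-L^\g_r|\,dr\le C_{\Lambda,T}\,(1+A)^{1-1/p}\rho,
\]
where $C_1$ depends only on the data, and $C_{\Lambda,T}$ only on the data, $\Lambda$ and $T$.
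\end{lem}

\begin{proof}
Let $Y=X'-X$, and let $\Sigma_s$ and $\Sigma'_s$ be the volatilities along the two trajectories. Then $e^{\Lambda r}Y_r=Y_0+\int_0^re^{\Lambda s}(\Sigma'_s-\Sigma_s)\,dW_s$. By \eqref{Hsigma} and \eqref{basic},
\[
e^{2\Lambda r}\|Y_r\|_p^2\le2\rho^2+C\int_0^re^{2\Lambda s}\|Y_s\|_p^2\,ds,
\]
and Gronwall's lemma gives the first estimate. By \eqref{HL},
\[
|L^{\g'}_r-L_r^\g|\le K(1+|\alpha_r|)^{q-q/p}\big(|Y_r|+\dd(m_r,m'_r)\big)+K(1+2|\alpha_r|+\Lambda|Y_r|)^{q-1}\Lambda|Y_r|.
\]
Apply H\"older's inequality with exponent $p$ to the first term and with exponent $q$ to the second. Since $q\le p$, the second estimate follows.
\end{proof}

Given $m'\in\cP$, we can add an independent uniform variable to $\zeta$ and choose $\xi'$ with law $m'$ so that $\rho=\dd(m,m')$.

\subsection{Maximum principle and compactness}

For a continuous function $U$ on $\cE\times[t-\tau,t]$ and a control $\g$, we set
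\[
J_\tau[U](t;\g)=\E\Big[\int_0^\tau e^{-\l r}\big(L_r^\g+\l PU(\mu_r,t-r)\big)\,dr+e^{-\l\tau}U(\mu_\tau,t-\tau)\Big].
\]
This is the expected cost of using $\g$ until the first shock or until time $\tau$, whichever comes first, and then paying $U$.

\begin{defn}\label{defsol}
Let $I\subset\R$ be an interval. A function $U\in C(\cE\times I)$ is a \emph{solution} if, for all $\mu\in\cE$ and $[t-\tau,t]\subset I$,
\begin{equation}\label{DPP}
U(\mu,t)=\inf\{J_\tau[U](t;\g):\ \g\text{ starts from }\mu\}.
\end{equation}
\end{defn}

Note that $\l e^{-\l r}dr+e^{-\l\tau}\delta_\tau$ is a probability measure on $[0,\tau]$. Hence the set of solutions is stable under addition of constants and under locally uniform limits. It is also stable under translations in time. An integration by parts shows that $U$ is a solution for the costs $L_i$ if and only if $U+ct$ is a solution for the costs $L_i+c$.

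\begin{prop}\label{wp}
For every $U_0\in C(\cE)$ there is a unique solution $U(\cdot,t)=S_tU_0$ on $[0,+\infty)$ with initial value $U_0$. Moreover:
\begin{itemize}
\item[$(i)$] $(S_t)$ is an order preserving semigroup, and $\|S_tU_0-S_tU'_0\|_\infty\le\|U_0-U_0'\|_\infty$;
\item[$(ii)$] $J_\tau[U](t;\g)\le J_t[U](t;\g)$ for every control $\g$ and $0\le\tau\le t$;
\item[$(iii)$] if $U_0$ is Lipschitz, then $\Lip S_tU_0$ is bounded on bounded time intervals.
\end{itemize}
\end{prop}

From $(i)$ we get a modulus of continuity in time which is valid for all $t\geq 0$:
\begin{equation}\label{timemod}
\|U(\cdot,t+r)-U(\cdot,t)\|_\infty\le\|U(\cdot,r)-U_0\|_\infty.
\end{equation}

\begin{prop}\label{lip}
If $U_0$ is Lipschitz, then $\Lip S_tU_0+\osc S_tU_0$ is bounded on $[0,+\infty)$.
\end{prop}

\subsection{The ergodic problem}

\begin{thm}\label{ergodic}
There is a unique $c\in\R$ for which the ergodic problem has a solution $(c,v)$, and $v$ can be chosen Lipschitz. For every $U_0\in C(\cE)$, the function $S_tU_0+ct$ is bounded on $\cE\times[0,+\infty)$.
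\end{thm}

These three results are proved in the Appendix.

\section{Proof of the main result, Theorem \ref{main}}\label{secmain}

Replacing $L_i$ by $L_i+c$, we assume that $c=0$. We fix a Lipschitz stationary solution $v$ given by Theorem~\ref{ergodic}. For $\eta>0$, weights $k_1,k_2>0$ with $k_1+k_2=1$, and a bounded solution $w$ on $\cE\times\R$, we set
\begin{equation}\label{Phi}
\Phi_w(\mu,t,s)=k_1w(\mu,t)+k_2v(\mu)-w(\mu,s)-\eta(s-t),\qquad s\ge t.
\end{equation}
This is the functional of \cite{bs00}, in the linear form given to it in \cite{bim13}.

\subsection{Formal proof}

This subsection is only a guide, and nothing in it is used later. Suppose that all functions are smooth and that $\Phi_w$ has a global maximum at $(\mu,0,h)$ with $h>0$. Then $k_1\partial_tw(\mu,0)=\partial_tw(\mu,h)=-\eta$, and $D_mw(\mu,h)=k_1D_mw(\mu,0)+k_2D_mv(\mu)$. Combining the three equations, we find
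\[
\int\Big[k_1H_i\big(D_mw(\mu,0)\big)+k_2H_i\big(D_mv(\mu)\big)-H_i\big(D_mw(\mu,h)\big)\Big]dm-\cA_i\Phi_w+\l(\Phi_w-P\Phi_w)=0.
\]
The three terms are nonnegative, so each of them vanishes. Let $z=w-v$. By strict convexity, $D_mz(\mu,0)=0$. The difference of the equations for $w$ and $v$ then reads
\begin{equation}\label{formal}
\eta+k_1\cA_iz(\mu,0)+k_1\l(Pz-z)(\mu,0)=0.
\end{equation}
Without noise this is a contradiction. With noise, two terms of unknown sign remain.

For the last one we argue as in \cite{nguyen12}. If $\l>0$, then $P\Phi_w=\Phi_w$ at the maximum, so the maximum is also reached after a shock, and at the same times $0$ and $h$. Among all these maximum points we may take the one where $z(\cdot,0)$ is smallest. There, $Pz\ge z$.

As for $\cA_iz$, the maximum propagates along the optimal trajectory, so $D_mz$ stays equal to zero along it. Its martingale part must vanish too, and this suggests that $\cA_iz=0$. None of these derivatives is known to exist. We shall obtain the inequality we need from \eqref{formal} directly, by varying the speed of a nearly optimal trajectory.

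\subsection{Proof of the main result}

By Proposition~\ref{wp} $(i)$, the set of initial data for which $S_tU_0$ converges in $C(\cE)$ is closed, and every limit is a stationary solution. We may therefore assume that $U_0$ is Lipschitz.

Let $\cW$ be the set of locally uniform limits on $\cE\times\R$ of sequences $U(\cdot,\cdot+t_l)$ with $t_l\to+\infty$. By \eqref{timemod}, Proposition~\ref{lip}, Theorem~\ref{ergodic} and Ascoli's theorem, $\cW$ is nonempty and compact. It is invariant under translations in time. Its elements are solutions, and they are uniformly bounded and uniformly Lipschitz in $m$. We define
\[
M=\sup\{\Phi_w(\mu,t,s):\ w\in\cW,\ \mu\in\cE,\ s\ge t\},\qquad\cC(w,h)=\{\mu\in\cE:\ \Phi_w(\mu,0,h)=M\}.
\]

\begin{thm}\label{key}
Let $w\in\cW$, $h>0$ and $z=w-v$.
\begin{itemize}
\item[$(i)$] If $\l>0$, then $P(\mu,\cC(w,h))=1$ for every $\mu\in\cC(w,h)$.
\item[$(ii)$] Every $\mu\in\cC(w,h)$ satisfies $\eta+k_1\l(Pz-z)(\mu,0)\le0$.
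\item[$(iii)$] The set $\cC(w,h)$ is empty.
\end{itemize}
\end{thm}

Let us see how this implies convergence.

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on $c$ is part of Theorem~\ref{ergodic}.

{\it Step 1.} Since $\Phi_w\to-\infty$ uniformly as $s-t\to+\infty$, and since $\cW$ is compact and translation invariant, $M$ is attained at some $(w,\mu,0,h)$. By Theorem~\ref{key} $(iii)$, $h=0$. Hence $M=k_2(v(\mu)-w(\mu,0))\le Ck_2$, where $C$ does not depend on $k_2$ or $\eta$. We let $k_2$ and $\eta$ tend to $0$ in the inequality $\Phi_w\le Ck_2$ and obtain
\[
w(\mu,t)\le w(\mu,s)\quad\text{for all }w\in\cW,\ \mu\in\cE,\ s\ge t.
\]

{\it Step 2.} Take $w\in\cW$. It is bounded, nondecreasing in $t$ and uniformly Lipschitz in $m$. So $w(\cdot,t)$ converges uniformly, as $t\to+\infty$, to a stationary solution $\chi$. Each $w(\cdot,t)$ is a cluster point of $U(\cdot,s)$ as $s\to+\infty$, hence so is $\chi$. By Proposition~\ref{wp} $(i)$, the function $s\mapsto\|U(\cdot,s)-\chi\|_\infty$ is nonincreasing. It therefore tends to $0$.
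\end{proof}

\subsection{Proof of Theorem \ref{key}}

For $0<\e<1/2$ we introduce the factors
\begin{equation}\label{theta}
\theta_1=1-k_2\e,\qquad\theta_2=1+k_1\e,\qquad\text{so that }k_1\theta_1+k_2\theta_2=1.
\end{equation}
The following lemma is proved in the next subsection. Its point is that the running cost and the flow $\mu_r$ in \eqref{speedineq} are those of the original control. Only the clocks have changed.

\begin{lem}\label{speed}{\rm (Change of speed)}
Let $w^1$ and $w^2$ be bounded solutions on $\cE\times\R$ which are uniformly Lipschitz in $m$. Let $\tau\in(0,1]$ and $A>0$. Then every control $\g$ starting from $\mu$, with energy at most $A$ on $[0,\tau]$, satisfies
\begin{equation}\label{speedineq}
\begin{split}
\sum_{j=1}^2k_jw^j(\mu,0)\le{}&\E\int_0^\tau e^{-\l r}L^\g_r\,dr+o(\e)\\
&+\sum_{j=1}^2k_j\E\Big[\int_0^\tau\l\theta_je^{-\l\theta_jr}Pw^j(\mu_r,-\theta_jr)\,dr+e^{-\l\theta_j\tau}w^j(\mu_\tau,-\theta_j\tau)\Big],
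\end{split}
\end{equation}
where $o(\e)/\e\to0$ as $\e\to0$, uniformly with respect to $\g$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{key}]
Write $\Phi=\Phi_w$ and $\cC=\cC(w,h)$. Since $w$ is bounded, \eqref{HL} gives a constant $A$ with the following property: for every $\tau\in(0,1]$, every control from $\mu$ with $J_\tau[w](h;\g)\le w(\mu,h)+1$ has energy at most $A$ on $[0,\tau]$. By \eqref{short}, for each $\phi\in C(\cE\times\R)$,
\begin{equation}\label{freeze}
\sup_{0\le r,r'\le\tau}\E\,|\phi(\mu_r,-r')-\phi(\mu,0)|\to0\quad\text{as }\tau\to0,
\end{equation}
uniformly over such controls.

\smallskip
{\it Proof of part $(i)$.} Let $\mu\in\cC$, and choose $\g$ with $J_\tau[w](h;\g)\le w(\mu,h)+\tau^2$. By \eqref{DPP}, we also have $w(\mu,0)\le J_\tau[w](0;\g)$ and $v(\mu)\le J_\tau[v](0;\g)$. We combine these three inequalities with the weights of \eqref{Phi}. The running costs cancel, and
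\[
M\le\E\Big[\int_0^\tau\l e^{-\l r}P\Phi(\mu_r,-r,h-r)\,dr+e^{-\l\tau}\Phi(\mu_\tau,-\tau,h-\tau)\Big]+\tau^2.
\]
Bounding the last value of $\Phi$ by $M$, we get
\[
\E\int_0^\tau\l e^{-\l r}\big(M-P\Phi(\mu_r,-r,h-r)\big)\,dr\le\tau^2.
\]
Divide by $\l\tau$ and let $\tau\to0$. By \eqref{freeze}, $P\Phi(\mu,0,h)\ge M$. As $\Phi(\cdot,0,h)\le M$, the probability measure $P(\mu,\cdot)$ is carried by $\cC$.

\smallskip
{\it Proof of part $(ii)$.} Let $\mu\in\cC$, $\tau\in(0,1]$ and $0<\e<\min\{h,1/2\}$. Choose $\g$ with
\begin{equation}\label{nearopt}
J_\tau[w](h;\g)\le w(\mu,h)+\e^2.
\end{equation}
We apply Lemma~\ref{speed} with $w^1=w$ and $w^2=v$, and we expand
\[
\theta_je^{-\l\theta_jr}=e^{-\l r}\big(1+(\theta_j-1)(1-\l r)\big)+O(\e^2),\qquad e^{-\l\theta_j\tau}=e^{-\l\tau}\big(1-(\theta_j-1)\l\tau\big)+O(\e^2).
\]
Note that $k_2(\theta_2-1)=-k_1(\theta_1-1)=k_1k_2\e$. Using \eqref{nearopt} and $\mu\in\cC$, we obtain
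\begin{equation}\label{combined}
M+\eta h\le\E\Big[\int_0^\tau\l e^{-\l r}P\Psi(\mu_r,r)\,dr+e^{-\l\tau}\Psi(\mu_\tau,\tau)\Big]-k_1k_2\,\e\l\tau\,Q+o(\e),
\end{equation}
where
\begin{align*}
\Psi(\cdot,r)&=k_1w(\cdot,-\theta_1r)+k_2v-w(\cdot,h-r),\\
Q&=\E\Big[\frac1\tau\int_0^\tau(1-\l r)e^{-\l r}Pz(\mu_r,-\theta_1r)\,dr-e^{-\l\tau}z(\mu_\tau,-\theta_1\tau)\Big].
\end{align*}
The two times in $\Psi$ differ by $(h-r)+\theta_1r=h-k_2\e r\ge0$. The definition of $M$ therefore gives
\[
\Psi(\cdot,r)\le M+\eta h-\eta k_2\e r\quad\text{on }\cE.
\]
Thus the expectation displayed in \eqref{combined} is at most $M+\eta h-\eta k_2\e\tau e^{-\l\tau}$. Dividing by $k_2\e\tau$, we find
\[
\eta e^{-\l\tau}+k_1\l Q\le\frac{o(\e)}{k_2\e\tau}.
\]
By \eqref{freeze}, $Q\to(Pz-z)(\mu,0)$ as $\tau\to0$, uniformly in $\e$. We let $\e\to0$ and then $\tau\to0$ to conclude.

\smallskip
{\it Proof of part $(iii)$.} Suppose that the compact set $\cC$ is not empty, and let $\mu$ minimize $z(\cdot,0)$ over $\cC$. By $(i)$, we have $\l(Pz-z)(\mu,0)\ge0$; this is also true if $\l=0$. Then $(ii)$ gives $\eta\le0$, which is false.
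\end{proof}

\subsection{Proof of Lemma \ref{speed}}

Changing the speed of optimal curves is the main tool of \cite{ds06} for first-order equations, and Brownian time changes were used in \cite{bcq10} to study the regularity of value functions. Here a time change alone is not enough. It alters the volatility by an amount of order $\e$, and so it moves the state by an amount of order $\e$, which is the size of the term that we want to detect. We correct this by tying the fast and the slow trajectories to each other with a strong feedback. The feedback does not change their average drift, so it is free of charge to first order.

\begin{proof}[Proof of Lemma \ref{speed}]
We omit the index $i$. Fix $\Lambda\ge1$. The constants $C$ below do not depend on $\Lambda$, $\e$ or $\g$. The constants $C_\Lambda$ may depend on $\Lambda$.

{\it Step 1. Two auxiliary processes.} Let $X^1$ and $X^2$ solve
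\[
dX^j_r=\alpha^j_r\,dr+\sqrt{\theta_j}\,\Sigma^j_r\,dW_r,\qquad X^j_0=\xi,\qquad\Sigma^j_r=\Sigma(X_r^j,m_r^j,\beta_r),
\]
where $m^j_r$ is the conditional law of $X^j_r$ given $B^0$, and
\[
\alpha^1=\alpha-\Lambda k_2R,\qquad\alpha^2=\alpha+\Lambda k_1R,\qquad R=X^1-X^2.
\]
By construction,
\begin{equation}\label{mean}
k_1\alpha^1+k_2\alpha^2=\alpha.
\end{equation}
Set $Z=k_1X^1+k_2X^2-X$ and $\Sigma_r=\Sigma(X_r,m_r,\beta_r)$. Then $X^1-X=Z+k_2R$, $X^2-X=Z-k_1R$, and
\begin{align*}
R_r&=\int_0^re^{-\Lambda(r-s)}\big(\sqrt{\theta_1}\,\Sigma^1_s-\sqrt{\theta_2}\,\Sigma^2_s\big)\,dW_s,\\
Z_r&=\int_0^r\big(k_1\sqrt{\theta_1}\,\Sigma^1_s+k_2\sqrt{\theta_2}\,\Sigma^2_s-\Sigma_s\big)\,dW_s.
\end{align*}
Let $y(r)=\|R_r\|_p^2+\|Z_r\|_p^2$. By \eqref{Hsigma} and \eqref{basic}, $\|\Sigma^j_s-\Sigma_s\|_p^2\le Cy(s)$. By \eqref{theta},
\[
|\sqrt{\theta_1}-\sqrt{\theta_2}|\le C\e,\qquad|k_1\sqrt{\theta_1}+k_2\sqrt{\theta_2}-1|\le C\e^2.
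\]
Since $\Sigma$ is bounded, \eqref{basic} gives
\[
y(r)\le C\e^2\int_0^re^{-2\Lambda(r-s)}\,ds+C\e^4+C\int_0^ry(s)\,ds.
\]
Gronwall's lemma yields, for $r\le\tau$ and $j=1,2$,
\begin{equation}\label{close}
\|R_r\|_p+\|X^j_r-X_r\|_p+\|\dd(m_r^j,m_r)\|_p\le C\big(\e\Lambda^{-1/2}+\e^2\big).
\end{equation}
Set $b^j=\alpha^j/\theta_j-\alpha$. From \eqref{close}, the energy bound and $q\le p$, and then from \eqref{theta} and \eqref{mean}, we get
\begin{equation}\label{bj}
\Big(\E\int_0^\tau|b^j_r|^q\,dr\Big)^{1/q}\le C_\Lambda\e,\qquad k_1\theta_1b^1+k_2\theta_2b^2=0.
\end{equation}
From now on, $\e$ is so small that the bound $C_\Lambda\e$ in \eqref{bj} is at most $1$.

{\it Step 2. Change of time.} The process $\widetilde W_s=\sqrt{\theta_j}\,W_{s/\theta_j}$ is a Brownian motion, and its common component generates the same $\sigma$-field as $B^0$. Hence $s\mapsto X^j_{s/\theta_j}$ solves \eqref{SDE} on $[0,\theta_j\tau]$, with the noise $\widetilde W$ and the controls $(\alpha+b^j)_{s/\theta_j}$ and $\beta_{s/\theta_j}$. These are progressively measurable functions of $(\zeta,\widetilde W)$, so they define a control starting from $\mu$. We use it in \eqref{DPP} and substitute $s=\theta_jr$. With $\mu^j_r=(m^j_r,i)$, this gives
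\begin{align*}
w^j(\mu,0)\le\E\Big[&\int_0^\tau\theta_je^{-\l\theta_jr}\big(L(X_r^j,\alpha_r+b_r^j,m_r^j,\beta_r)+\l Pw^j(\mu^j_r,-\theta_jr)\big)\,dr\\
&+e^{-\l\theta_j\tau}w^j(\mu^j_\tau,-\theta_j\tau)\Big].
\end{align*}
We now replace $(X^j,m^j)$ by $(X,m)$ on the right-hand side. The functions $w^j$ and, by \eqref{HP}, $Pw^j$ are uniformly Lipschitz in $m$. The energy of $\alpha+b^j$ is at most $2^q(A+1)$. By \eqref{HL}, H\"older's inequality and \eqref{close}, the error is at most $C(\e\Lambda^{-1/2}+\e^2)$.

{\it Step 3. The running costs.} Write $\ell_r(a)=L(X_r,a,m_r,\beta_r)$. By \eqref{HC1},
\[
\ell_r(\alpha_r+b_r^j)\le\ell_r(\alpha_r)+D\ell_r(\alpha_r)\cdot b^j_r+\delta(1+|\alpha_r|)^{q-1}|b^j_r|+C_\delta|b^j_r|^q.
\]
We multiply by $k_j\theta_je^{-\l\theta_jr}$ and sum over $j$. By \eqref{theta} and \eqref{bj},
\[
\sum_jk_j\theta_je^{-\l\theta_jr}=e^{-\l r}+O(\e^2),\qquad\Big|\sum_jk_j\theta_je^{-\l\theta_jr}b^j_r\Big|\le C\e\big(|b^1_r|+|b^2_r|\big).
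\]
Moreover, $|\ell_r(a)|\le C(1+|a|)^q$ and $|D\ell_r(a)|\le C(1+|a|)^{q-1}$ by \eqref{HL}. H\"older's inequality and \eqref{bj} then give
\[
\sum_jk_j\E\int_0^\tau\theta_je^{-\l\theta_jr}\ell_r(\alpha_r+b_r^j)\,dr\le\E\int_0^\tau e^{-\l r}L^\g_r\,dr+C_\Lambda\big(\e^2+\delta\e+C_\delta\e^q\big).
\]

{\it Step 4. Conclusion.} Let $\omega(\e)\ge0$ be the smallest number which can replace $o(\e)$ in \eqref{speedineq} for all controls with energy at most $A$. It does not depend on $\Lambda$ or $\delta$. Since $q>1$, Steps 2 and 3 show that
\[
\limsup_{\e\to0}\frac{\omega(\e)}{\e}\le C\Lambda^{-1/2}+C_\Lambda\delta.
\]
It remains to let $\delta\to0$ and then $\Lambda\to+\infty$.
\end{proof}

\section{Proof of Theorem \ref{flows}}\label{secflows}

Adding a constant to $L$ does not change the nearly optimal controls, so we assume that $c=0$. Set
\[
\Delta(m,m')=\frac{F(m)+F(m')}2-F\Big(\frac{m+m'}2\Big)\ge0.
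\]
Flows of controls are functions of $B^0$ only, so they are all defined on the same probability space.

{\it Step 1. Mixing two controls.} Given two controls $\g$ and $\g'$, let $\bar\g$ be the control whose private variable consists of those of $\g$ and $\g'$ and of a fair coin, all independent. It follows $\g$ or $\g'$ according to the coin. Since $\Sigma$ does not depend on $m$, its state is $X$ or $X'$ according to the coin, and its flow is $(m_r+m'_r)/2$. Therefore, for every convex $G\in C(\cP)$, regarded as a function independent of time,
\begin{equation}\label{mix}
J_\tau[G](\tau;\bar\g)\le\frac12J_\tau[G](\tau;\g)+\frac12J_\tau[G](\tau;\g')-\E\int_0^\tau\Delta(m_r,m'_r)\,dr.
\end{equation}
Taking $G=U_0$, we see that the continuous function $U(\cdot,\tau)$ is convex for every $\tau$. So is the limit $\chi$ given by Theorem~\ref{main}.

{\it Step 2. The Cauchy property.} Fix $\tau>0$. Let $T>\tau$, and let $\g^T$ be $\e_T$-optimal for $U(m,T)$. By Proposition~\ref{wp} $(ii)$, $J_\tau[U](T;\g^T)\le U(m,T)+\e_T$. Hence
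\[
J_\tau[\chi](\tau;\g^T)\le\chi(m)+\delta_T,\qquad\delta_T=\e_T+\|U(\cdot,T)-\chi\|_\infty+\|U(\cdot,T-\tau)-\chi\|_\infty,
\]
and $\delta_T\to0$ by Theorem~\ref{main}. Apply \eqref{mix} to $\g^T$ and $\g^{T'}$ with $G=\chi$. The left-hand side is at least $\chi(m)$, because $\chi$ is a solution. Thus
\[
\E\int_0^\tau\Delta(m^T_r,m_r^{T'})\,dr\le\frac{\delta_T+\delta_{T'}}2.
\]
The function $\Delta$ is continuous on the compact set $\cP\times\cP$ and positive off the diagonal. So for every $\rho>0$ there is $C_\rho$ such that $\dd\le\rho+C_\rho\Delta$. It follows that $(m^T)$ is a Cauchy family for the complete distance $\E\int_0^\tau\dd\,dr$. The same estimate applies to controls taken from two different families, so the limit does not depend on the family. As $\tau$ is arbitrary, the theorem is proved. \qed

\section{Proof of Theorem \ref{counter}}\label{seccounter}

We construct a drift under which the shape of the population oscillates. The common noise only translates the population, so it cannot damp this oscillation.

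{\it Step 1. A periodic flow.} For $k=1,2$, let $\widehat m_k=\int e^{2\pi\ii x_k}m(dx)$. When both numbers are nonzero, define $s=s(m)\in[0,+\infty)^2$ and $y=y(m)\in\T^2$ by $\widehat m_k=\exp(-2\pi^2s_k+2\pi\ii y_k)$. Let $g_\rho$ be the density on $\T$ of a centered Gaussian variable with variance $\rho$, so that $\partial_\rho g_\rho=g_\rho''/2$. Take $\kappa\in C_c^\infty((1/2,4)^2)$ equal to $1$ on $[1,3]^2$, set $V(s)=(2-s_2,s_1-2)$, and define
\[
b_k(x,m)=\frac{\kappa(s)}2\big(1-V_k(s)\big)(\log g_{s_k})'(x_k-y_k),\qquad\psi(m)=\kappa(s)\big(s_1-2+\ii(s_2-2)\big).
\]
We set $b=0$ and $\psi=0$ if $\widehat m_1\widehat m_2=0$. Both are smooth functions of $(x,\widehat m_1,\widehat m_2)$, and both are unchanged when $x$ and $m$ are translated together.

Let $s(r)=(2+\cos r,2+\sin r)$, which solves $s'=V(s)$. Let $\nu_r$ be the measure with density $g_{s_1(r)}(x_1)\,g_{s_2(r)}(x_2)$. Then $s(\nu_r)=s(r)$, $y(\nu_r)=0$, $\psi(\nu_r)=e^{\ii r}$, and
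\[
\frac{\partial\nu_r}{\partial r}=\frac12\sum_{k=1}^2V_k(s(r))\,\partial^2_{x_k}\nu_r=\frac12\sum_{k=1}^2\partial^2_{x_k}\nu_r-{\rm div}\big(b(\cdot,\nu_r)\,\nu_r\big).
\]
So the solution of $d\bar X_r=b(\bar X_r,\nu_r)\,dr+dB_r$ with initial law $\nu_0$ has law $\nu_r$. The process $X=\bar X+B^0$ is the state of a control $\g^*$. For this control, $m_r$ is a translate of $\nu_r$ and $\alpha_r=b(X_r,m_r)$.

{\it Step 2. The cost.} Consider any control. Since $\psi$ is translation invariant, $\psi(m_r)$ can be computed from the conditional law of $X_r-B_r^0$. Apply It\^o's formula to $\exp(2\pi\ii(X_r-B^0_r)_k)$, condition on $B^0$, and use the chain rule. We find that $r\mapsto\psi(m_r)$ is absolutely continuous, with
\begin{equation}\label{dpsi}
\frac d{dr}\psi(m_r)=\Gamma(m_r)+\E\big[D_m\psi(m_r,X_r)\cdot(\alpha_r-b(X_r,m_r))\,\big|\,B^0\big],
\end{equation}
where $\Gamma(m)=\int(b\cdot D_m\psi+\frac12{\rm div}_xD_m\psi)\,dm$. The function $\Gamma$ is Lipschitz and translation invariant. Applying \eqref{dpsi} to $\g^*$ shows that $\Gamma(\nu_r)=\ii\psi(\nu_r)$. We set
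\[
L(x,a,m)=\big(\sup|D_m\psi|\big)\,|a-b(x,m)|+|a-b(x,m)|^2+|\Gamma(m)-\ii\psi(m)|,\qquad U_0={\rm Re}\,\psi.
\]
This cost is convex in $a$ and satisfies \eqref{HL} with $p=q=2$.

{\it Step 3. The value.} By \eqref{dpsi}, the derivative of $r\mapsto e^{\ii(t-r)}\psi(m_r)$ has modulus at most $\E[L^\g_r\,|\,B^0]$. Hence every control starting from $\nu_0$ satisfies
\[
\E\Big[\int_0^tL_r^\g\,dr+U_0(m_t)\Big]\ge{\rm Re}\big(e^{\ii t}\psi(\nu_0)\big)=\cos t.
\]
For $\g^*$, the running cost vanishes and $U_0(m_t)=\cos t$. Thus $U(\nu_0,t)=\cos t$. \qed

\section{Appendix}

\subsection{Dynamic programming}

The dynamic programming principle for McKean-Vlasov control with common noise is known in great generality, see Djete, Possama\"{\i} and Tan \cite{dpt22}. Since the formulations vary, we include the usual argument for our class of controls.

\begin{proof}[Proof of Proposition \ref{wp}]
Fix $T>0$. For $f\in C(\cE\times[0,T])$ and $t\le T$, define
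\begin{equation}\label{Vf}
V_f(\mu,t)=\inf_\g\E\Big[\int_0^te^{-\l r}\big(L^\g_r+\l f(\mu_r,t-r)\big)\,dr+e^{-\l t}U_0(\mu_t)\Big].
\end{equation}

{\it Step 1. Continuity.} Comparing with $\alpha=0$, we see that all $1$-optimal controls have energy at most some $A$, which depends only on the data, on $T$, and on bounds for $f$ and $U_0$. For these controls, Lemma~\ref{follow} with $\Lambda=0$ shows that the cost is uniformly continuous with respect to the initial position in $L^p$. So $V_f$ is continuous in $m$, uniformly in $t$. To compare two horizons, we either stop a control earlier, using $L_i\ge-K$, or extend it by $\alpha=0$. Continuity in $t$ then follows from \eqref{short}. If $f$ and $U_0$ are Lipschitz in $m$, Lemma~\ref{follow} also gives
\begin{equation}\label{lipVf}
\Lip V_f(\cdot,t)\le C\Big(1+\Lip U_0+\int_0^t\Lip f(\cdot,s)\,ds\Big),
\end{equation}
where $C$ depends on $A$ and $T$.

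{\it Step 2. The principle for $V_f$.} We claim that, for $\tau\le t$,
\begin{equation}\label{DPPf}
V_f(\mu,t)=\inf_\g\E\Big[\int_0^\tau e^{-\l r}\big(L^\g_r+\l f(\mu_r,t-r)\big)\,dr+e^{-\l\tau}V_f(\mu_\tau,t-\tau)\Big].
\end{equation}
Take a control on $[0,t]$ and freeze the path of $B^0$ on $[0,\tau]$. For almost every such path, what happens after time $\tau$ is a control starting from $\mu_\tau$. Its private variable is $(\zeta,B|_{[0,\tau]})$ and its noise is $W_{\tau+\cdot}-W_\tau$. Its cost is thus at least $V_f(\mu_\tau,t-\tau)$. So, for each control, the expectation in \eqref{Vf} is at least the expectation in \eqref{DPPf}.

Conversely, take a control on $[0,\tau]$ and a small $\delta>0$. Split $\cP$ into finitely many Borel sets $D_k$ of diameter at most $\delta$, and pick $m^k\in D_k$. Let $(\zeta^k,\xi^k,\alpha^k,\beta^k)$ be $\delta$-optimal for $V_f(m^k,i,t-\tau)$. For $m'\in D_k$, choose an optimal coupling of $m'$ and $m^k$, measurably in $m'$ \cite[Corollary 5.22]{villani09}, and glue it with the law of $(\xi^k,\zeta^k)$. Add an independent uniform variable to $\zeta$. On the event $\{m_\tau\in D_k\}$, we use this variable to sample from the glued law, conditionally on $X_\tau$. We obtain a variable $\widetilde\zeta$, known at time $\tau$, with two properties conditionally on $B^0$: it has the law of $\zeta^k$, and $\xi^k(\widetilde\zeta)$ is at distance at most $\delta$ from $X_\tau$ in $L^p$, modulo $\Z^N$.

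After time $\tau$, we use $(\alpha^k,\beta^k)$ evaluated at $(\widetilde\zeta,W_{\tau+\cdot}-W_\tau)$. By periodicity and Step 1, the remaining cost, given $B^0|_{[0,\tau]}$, is at most $V_f(\mu_\tau,t-\tau)+o_\delta(1)$, with a uniform error. Letting $\delta\to0$ proves \eqref{DPPf}.

{\it Step 3. Fixed point.} The map $U\mapsto V_{PU}$ is a contraction of $C(\cE\times[0,T])$, with ratio $1-e^{-\l T}$. By \eqref{DPPf}, its fixed point is a solution. Conversely, every solution with initial value $U_0$ is a fixed point, by \eqref{DPP} with $\tau=t$. This gives existence, uniqueness and the semigroup property. The map is nondecreasing in $U$ and in $U_0$, so $S_t$ preserves order. As $S_t$ commutes with the addition of constants, $(i)$ follows. Part $(ii)$ is the first half of Step 2.

For $(iii)$, start the iteration from the function $U_0$. The iterates are uniformly bounded on $\cE\times[0,T]$. By \eqref{HP} and \eqref{lipVf}, their Lipschitz constants satisfy $\ell_{k+1}(t)\le C+C\int_0^t\ell_k(s)\,ds$, and we may take $C\ge\Lip U_0$. By induction, $\ell_k(t)\le Ce^{Ct}$ for all $k$.
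\end{proof}

\subsection{Proof of Proposition \ref{lip}}

Let $U(\cdot,t)=S_tU_0$. By \eqref{timemod}, there is $C_0$ such that $\|U(\cdot,t+r)-U(\cdot,t)\|_\infty\le C_0$ for all $t\ge0$ and $r\in[0,1]$. The constants below do not depend on $t$ or $T$.

{\it Step 1. Oscillation between regimes.} Fix $t$, and set $\phi=U(\cdot,t)-\min U(\cdot,t)$ and $a_i=\min_\cP\phi(\cdot,i)$. Suppose that $\l>0$ and $P((m,i),\cP\times\{j\})\ge\rho>0$ for all $m$. Then $P\phi(\cdot,i)\ge\rho a_j$. We use \eqref{DPP} on $[t,t+1]$ at a minimum point of $\phi(\cdot,i)$ and obtain
\[
a_i+C_0\ge-K-C_0+(1-e^{-\l})\rho\,a_j.
\]
So $a_j\le C(1+a_i)$. One of the $a_i$ is zero. Starting from it and applying \eqref{irr} at most $n-1$ times, we bound all of them. Hence
\begin{equation}\label{oscbound}
\osc U(\cdot,t)\le C\big(1+\Lip U(\cdot,t)\big).
\end{equation}

{\it Step 2. The Lipschitz constant.} Let $T\ge1$ and $\ell=\sup_{t\le T}\Lip U(\cdot,t)$, which is finite by Proposition~\ref{wp} $(iii)$. Take $t\in[1,T]$, $m,m'\in\cP$, and a control $\g$ from $(m,i)$ with $J_1[U](t;\g)\le U(m,i,t)+\delta$, where $\delta\le1$. By \eqref{oscbound}, the oscillation of $U$ on $\cE\times[t-1,t]$ is at most $C(1+\ell)$. So the energy of $\g$ on $[0,1]$ is at most $C(1+\ell)$. By \eqref{HP}, $\Lip PU(\cdot,s)\le C(1+\ell)$ for $s\le T$.

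Let $\g'$ be the control from $(m',i)$ given by Lemma~\ref{follow}, with $\Lambda>C_1$ and $\rho=\dd(m,m')$. Then
\[
J_1[U](t;\g')-J_1[U](t;\g)\le\Big[C_\Lambda(1+\ell)^{1-1/p}+C(1+\ell)\Big(\frac1{\Lambda-C_1}+e^{C_1-\Lambda}\Big)\Big]\dd(m,m'),
\]
where $C$ does not depend on $\Lambda$. We fix $\Lambda$ so large that the second term in the bracket is at most $(1+\ell)/2$. Since $U(m',i,t)\le J_1[U](t;\g')$ and $\delta$ is arbitrary,
\[
\ell\le\sup_{t\le1}\Lip U(\cdot,t)+C_\Lambda(1+\ell)^{1-1/p}+\frac{1+\ell}2.
\]
This bounds $\ell$ independently of $T$. The bound on the oscillation follows from \eqref{oscbound}. \qed

\subsection{Proof of Theorem \ref{ergodic}}

{\it Step 1. The constant.} By Proposition~\ref{wp} $(i)$, the continuous function $t\mapsto\max S_t0$ is subadditive, and $t\mapsto\min S_t0$ is superadditive. Their difference is bounded by Proposition~\ref{lip}. By Fekete's lemma, they have a common asymptotic slope $-c$, and $\min S_t0\le-ct\le\max S_t0$ for all $t$. So $S_t0+ct$ is bounded. By Proposition~\ref{wp} $(i)$, the same is true of $S_tU_0+ct$ for every $U_0$. In particular, the ergodic problem has no solution for any other constant.

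{\it Step 2. A stationary solution.} We may assume that $c=0$. The functions $\phi_T=\inf_{t\ge T}S_t0$ are uniformly bounded and uniformly Lipschitz. As $T\to+\infty$, they increase and converge uniformly to a Lipschitz function $\phi$. Since $S_r$ preserves order, $S_r\phi_T\le\phi_{T+r}$. Hence $S_r\phi\le\phi$ for all $r\ge0$, and $t\mapsto S_t\phi$ is nonincreasing. This family is bounded by Step 1 and uniformly Lipschitz by Proposition~\ref{lip}. It therefore converges uniformly to a Lipschitz function $v$, and $S_rv=v$ for all $r\ge0$. \qed

\end{document}
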